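\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Herman's Rankin-Selberg limit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herman detected the pole of the Rankin-Selberg L-function by showing that the average of a product of two Kuznetsov formulas tends to a third one. We give a short proof of his theorem, including the convolution identity for Bessel transforms on which it depends. A change of variables in $SL_2(\Z)$ reduces the arithmetic to the density of coprime pairs. A rescaling in a cosine integral gives the convolution identity.
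\end{abstract}
\maketitle

\section{Introduction}

The residue at $s=1$ of an L-function is the mean value of its coefficients. Langlands' idea of beyond endoscopy is to compute such mean values for all automorphic forms at once, using a trace formula. Herman \cite{Her} did this for the Rankin-Selberg L-function on the full modular group. We give a shorter proof of his main theorem.

We keep his outline, which is to apply Poisson summation to two geometric sides and recognize the limit as a third geometric side. We replace both of the long calculations in it.

In the first, Herman matches residue classes according to the greatest common divisor of two moduli. He then evaluates each piece with a second Poisson summation, Dirichlet series and contour shifts, and adds up local densities. We index the terms of the two Kloosterman sums by matrices $\gamma_1,\gamma_2$ and substitute $\gamma_1=\gamma\gamma_2$. The sum over $\gamma$ gives the new Kloosterman sums, and the sum over $\gamma_2$ is a Riemann sum over all coprime pairs.

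In the second, he treats holomorphic and Maass forms separately, using contour integrals for products of Bessel and Hankel functions. We show that a cosine transform turns his convolution into the ordinary convolution on the multiplicative group $\R^+$. This settles both cases, and no product formula is quoted.

\section{Earlier work on beyond endoscopy}

Langlands \cite{Lan} proposed averaging over primes in the Arthur-Selberg trace formula. Sarnak \cite{Sar} suggested averaging over integers in the Kuznetsov formula, and treated the standard L-function. Venkatesh \cite{Venk1,Venk2} treated the symmetric square, and Herman's paper continues this line.

Herman mentions an unpublished second proof of his theorem, based on Voronoi summation as in \cite[Chapter 3]{Venk1}. Ganguly and Mawia \cite{GM} later used the Petersson formula to find the pole for a fixed pair of holomorphic eigenforms, and a sequel allows one of the two to be a Maass form. Those results concern individual cusp forms, whereas Herman's theorem involves the whole spectrum. The proof below uses neither Voronoi summation nor Rankin-Selberg theory. It takes the limit on the geometric side, so it needs no mean values of Fourier coefficients uniform in the spectral parameter, and no separate argument for Eisenstein series.

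Both of our substitutions have precedents. The description of Kloosterman sums by double cosets is classical \cite[Chapter 2]{Iw}. Our coordinates, a matrix together with a vector in the plane, resemble those on the Rankin-Selberg variety in the local theory of Sakellaridis \cite{Sak}. Herman's convolution is an oscillatory analogue of the Kontorovich-Lebedev convolution \cite{Yak}, and Section \ref{sec:conv} adapts the classical change of variables behind Macdonald's formula for $K_\nu(x)K_\nu(y)$ \cite[\S13.71]{Wat}.

\section{The limit formula for the Rankin-Selberg L-function}

Fix $V,W,g\in C_c^\infty(\R^+)$ with $\int_0^\infty g(u)\,du=1$, and positive integers $l,l'$. Implied constants may depend on these data. The Bessel transform of a function $H$ on $\R^+$ is
\[
h(H,\nu):=\int_0^\infty H(x)B_\nu(x)\frac{dx}{x},
\qquad
B_\nu(x):=\frac{J_{-\nu}(x)-J_\nu(x)}{2\sin(\pi\nu/2)}.
\]
Since $J_{-n}=(-1)^nJ_n$ for integers $n$, the kernel $B_\nu$ is an even entire function of $\nu$, and $B_{k-1}=i^kJ_{k-1}$ for even $k$. So $\nu=2it$ and $\nu=k-1$ give the two transforms used in \cite{Her}.

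Let $K_{m,n}(H)$ be the spectral side of the Kuznetsov formula with weight $h(H,\cdot)$. It includes holomorphic forms, Maass forms and Eisenstein series, and is written out in Section \ref{sec:prelim}. We study
\[
L(X):=\frac1X\sum_{n\ge1}g(n/X)K_{n,l}(V)K_{n,l'}(W).
\]
Put $\Phi(x,y,z):=\frac12\left(\frac{xy}{z}+\frac{yz}{x}+\frac{zx}{y}\right)$ and define
\begin{equation}\label{eq:conv}
V*W(z):=\frac1\pi\int_0^\infty\!\!\int_0^\infty V(x)W(y)\cos\Phi(x,y,z)\,\frac{dx}{x}\frac{dy}{y}.
\end{equation}

\begin{theorem}\label{thm:conv}
For every $\nu\in\C$ we have $h(V*W,\nu)=h(V,\nu)h(W,\nu)$.
\end{theorem}

Herman's main theorem is the following.

\begin{theorem}\label{thm:main}
$\displaystyle\lim_{X\to\infty}L(X)=\frac{12}{\pi}K_{l,l'}(V*W)$.
\end{theorem}

We first prove its geometric form, in which $S(m,n,c)$ is the Kloosterman sum.

\begin{prop}\label{prop:geom}
\[
\lim_{X\to\infty}L(X)=\frac{12}{\pi}\left(\frac{\delta_{l,l'}}{2\pi}\int_0^\infty V(x)W(x)\frac{dx}{x}
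+\sum_{c=1}^\infty\frac{S(l,l',c)}{c}\,V*W\Big(\frac{4\pi\sqrt{ll'}}{c}\Big)\right).
\]
\end{prop}

\begin{remark}
The normalization of $V*W$ varies within the arXiv version of \cite{Her}. The symbol first denotes $F(z)=\iint V(x)W(y)e^{i\Phi}\frac{dx}{x}\frac{dy}{y}$, and later $G(z)=F(z)+F(-z)$. In the identity that ends the proof there, $K_{l,l'}(V*W)$ is the spectral sum with weight $h(V,\cdot)h(W,\cdot)$. Our \eqref{eq:conv} is $G/2\pi$, and by Theorem \ref{thm:conv} this choice makes Theorem \ref{thm:main} exactly that identity. It also follows that the constant $C_t$ in \cite[Theorem 3.1]{Her}, which refers to $G$, should be $2\pi$ in both cases.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $\Gamma=SL_2(\Z)$ and $e(x)=e^{2\pi ix}$. Let $\phi$ run over orthonormal bases of the holomorphic cusp forms of each even weight and of the Maass cusp forms for $\Gamma$. If $\phi$ has weight $k$ and Fourier coefficients $c_n(\phi)$, put
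\[
\nu_\phi=k-1,\qquad a_n(\phi)=\big(\pi^{-k}(k-1)!\,(4n)^{1-k}\big)^{1/2}c_n(\phi).
\]
If $\phi(x+iy)=\sum_{n\ne0}2\rho(n)\sqrt{|n|y}\,K_{it}(2\pi|n|y)e(nx)$ is a Maass form, put
\[
\nu_\phi=2it,\qquad a_n(\phi)=(4\pi n/\cosh\pi t)^{1/2}\rho(n).
\]
With $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$, the spectral sum with weight $M$ is
\[
\mathcal K_{m,n}[M]:=\sum_\phi M(\nu_\phi)a_m(\phi)\overline{a_n(\phi)}
+\int_{-\infty}^\infty M(2it)\frac{\tau_{it}(m)\tau_{it}(n)}{|\zeta(1+2it)|^2}\,dt,
\]
and $K_{m,n}(H):=\mathcal K_{m,n}[h(H,\cdot)]$. The Plancherel measure $\omega$ is given by
\[
\int M\,d\omega:=4\int_0^\infty M(2it)\,t\tanh(\pi t)\,dt+2\sum_{k>0\text{ even}}(k-1)M(k-1).
\]
Call $M$ \emph{admissible} if it is even, entire, and rapidly decreasing both in vertical strips and along the odd integers. For such $M$ put $M^\vee(x):=\int M(\nu)B_\nu(x)\,d\omega(\nu)$.

We quote three standard formulas, all of which are also used in \cite{Her}. For $m,n\ge1$, $U\in C_c^\infty(\R^+)$ and admissible $M$,
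\begin{align}
K_{m,n}(U)&=\sum_{c=1}^\infty\frac{S(m,n,c)}{c}\,U\Big(\frac{4\pi\sqrt{mn}}{c}\Big),\label{eq:K1}\\
\mathcal K_{m,n}[M]&=\frac{\delta_{m,n}}{2\pi}\int M\,d\omega+\sum_{c=1}^\infty\frac{S(m,n,c)}{c}\,M^\vee\Big(\frac{4\pi\sqrt{mn}}{c}\Big),\label{eq:K2}\\
U(x)&=\int h(U,\nu)B_\nu(x)\,d\omega(\nu).\label{eq:ST}
\end{align}
The first is Kuznetsov's formula for sums of Kloosterman sums. The second is the sum of the Bruggeman-Kuznetsov formula and the Petersson formulas of all even weights. The third is Sears-Titchmarsh inversion. See \cite[Chapter 9 and Appendix B.5]{Iw} and \cite[Chapters 14 and 16]{IK}.

We also need two facts about $B_\nu(x)$ for $x>0$. The Mehler-Sonine formula \cite[10.9.8]{DLMF} states that $J_\nu(x)=\frac2\pi\int_0^\infty\sin(x\cosh v-\frac{\pi\nu}{2})\cosh(\nu v)\,dv$ for $|\Re\nu|<1$. Subtracting the formulas for $\mp\nu$ and putting $r=e^v$ gives
\begin{equation}\label{eq:MS}
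B_\nu(x)=\frac1\pi\int_0^\infty\cos\Big(\frac x2\Big(r+\frac1r\Big)\Big)r^\nu\frac{dr}{r}\qquad(\nu\in i\R).
\end{equation}
Next, let $j$ be a positive odd integer. Schl\"afli's integral \cite[10.9.6]{DLMF} gives the standard bound $J_\nu(x)\ll_j1+x^{-j}$ for $|\nu|\le j$. Since $\sin(\pi\nu/2)\neq0$ on the circle $|\nu|=j$, the maximum principle gives
\begin{equation}\label{eq:crude}
B_\nu(x)\ll_j1+x^{-j}\qquad(|\nu|\le j).
\end{equation}

\section{Two number-theoretic lemmas}

We write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $\gamma_i=\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)$ for elements of $\Gamma$. Let $N$ be the subgroup of matrices $\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$, and let $\Gamma[c]$ be the set of elements with lower left entry $c$.

For $c\ne0$, an element of $\Gamma[c]$ amounts to a pair of integers $(a,d)$ with $ad\equiv1\pmod c$. Multiplication by $\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ on the left adds $jc$ to $a$, and on the right adds $jc$ to $d$. So $N\times N$ acts freely on $\Gamma[c]$, the elements with $0\le a,d<|c|$ form a set $R_c$ of representatives, and
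\begin{equation}\label{eq:kl}
\sum_{\gamma\in R_c}e\Big(\pm\frac{ma+nd}{c}\Big)=S(m,n,|c|)=S(n,m,|c|).
\end{equation}

\begin{lemma}\label{lem:matrix}
If $\gamma_1=\gamma\gamma_2$, then $c_1=ca_2+dc_2$. If also $cc_1c_2\ne0$, then
\[
\frac{a_1}{c_1}=\frac ac-\frac{c_2}{cc_1},\qquad
-\frac{a_2}{c_2}=\frac dc-\frac{c_1}{cc_2},\qquad
\frac{d_1}{c_1}-\frac{d_2}{c_2}=-\frac{c}{c_1c_2}.
\]
\end{lemma}

\begin{proof}
The lower left entries of $\gamma_2=\gamma^{-1}\gamma_1$, $\gamma_1=\gamma\gamma_2$ and $\gamma=\gamma_1\gamma_2^{-1}$ are $c_2=ac_1-ca_1$, $c_1=ca_2+dc_2$ and $c=c_1d_2-d_1c_2$.
\end{proof}

The second lemma is the familiar density of coprime pairs.

\begin{lemma}\label{lem:prim}
If $f$ is bounded, compactly supported and Riemann integrable on $\R^2$, then
\[
\lim_{X\to\infty}\frac1X\sum_{\gcd(p,q)=1}f\Big(\frac p{\sqrt X},\frac q{\sqrt X}\Big)=\frac6{\pi^2}\iint f.
\]
\end{lemma}

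\begin{proof}
By M\"obius inversion the expression under the limit is
\[
\sum_{m\ge1}\mu(m)\,\frac1X\sum_{v\in\Z^2\setminus\{0\}}f\Big(\frac{mv}{\sqrt X}\Big).
\]
The $m$-th term tends to $\mu(m)m^{-2}\iint f$. It is $O(m^{-2})$ uniformly in $X$, because for every $r>0$ there are $O(r^2)$ lattice points with $0<|v|\le r$. Dominated convergence finishes the proof.
\end{proof}

\section{Unfolding the geometric side}

Collect the test functions into
\[
w(u,\xi,\eta):=\frac{g(u)}{\xi\eta}\,V\Big(\frac{4\pi\sqrt{lu}}{\xi}\Big)W\Big(\frac{4\pi\sqrt{l'u}}{\eta}\Big).
\]
This is smooth with compact support in $(\R^+)^3$, and we extend it by zero. Let $R=\bigcup_{c>0}R_c$. By \eqref{eq:K1} and \eqref{eq:kl}, $L(X)$ is the finite sum
\[
\frac1{X^2}\sum_{\gamma_1,\gamma_2\in R}e\Big(\frac{la_1}{c_1}-\frac{l'a_2}{c_2}\Big)
\sum_{n\in\Z}w\Big(\frac nX,\frac{c_1}{\sqrt X},\frac{c_2}{\sqrt X}\Big)e\Big(n\Big(\frac{d_1}{c_1}-\frac{d_2}{c_2}\Big)\Big).
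\]
Apply Poisson summation to the $n$-sum, in the form
\[
\frac1X\sum_{n\in\Z}f(n/X)e(n\theta)=\sum_{j\in\Z}\int f(u)e\big(Xu(\theta+j)\big)\,du.
\]
The frequency $j$ replaces $d_1$ by $d_1+jc_1$, so the sums over $j$ and $\gamma_1\in R$ combine into a sum over the cosets $N\gamma_1$ with $c_1>0$. We obtain the absolutely convergent sum
\[
L(X)=\frac1X\sum_{\gamma_2\in R}\ \sum_{\gamma_1\in N\backslash\Gamma}T(\gamma_1,\gamma_2),
\]
where
\[
T(\gamma_1,\gamma_2):=e\Big(\frac{la_1}{c_1}-\frac{l'a_2}{c_2}\Big)
\int w\Big(u,\frac{c_1}{\sqrt X},\frac{c_2}{\sqrt X}\Big)e\Big(Xu\Big(\frac{d_1}{c_1}-\frac{d_2}{c_2}\Big)\Big)du
\]
if $c_1,c_2>0$, and $T:=0$ otherwise. Note that $T$ is left $N$-invariant in each variable.

Now substitute $\gamma_1=\gamma\gamma_2$ and sort the terms by the lower left entry of $\gamma$:
\begin{equation}\label{eq:split}
L(X)=\sum_{c\in\Z}A_{c,X},\qquad
A_{c,X}:=\frac1X\sum_{\gamma\in N\backslash\Gamma[c]}\ \sum_{\gamma_2\in R}T(\gamma\gamma_2,\gamma_2).
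\end{equation}

\section{The limit of $A_{c,X}$}

\subsection{Case 1: $c\ne0$}

The cosets in $N\backslash\Gamma[c]$ are represented once each by $\gamma\sigma$, with $\gamma\in R_c$ and $\sigma\in N$. By left invariance, $T(\gamma\sigma\gamma_2,\gamma_2)=T(\gamma\sigma\gamma_2,\sigma\gamma_2)$. As $\sigma$ runs over $N$ and $\gamma_2$ over $R$, the first column $(p,q)$ of $\sigma\gamma_2$ runs once over all coprime pairs with $q>0$. So Lemma \ref{lem:matrix}, with $\sigma\gamma_2$ in place of $\gamma_2$, gives the exact formula
\begin{equation}\label{eq:Ac}
A_{c,X}=\sum_{\gamma\in R_c}e\Big(\frac{la+l'd}{c}\Big)\,
\frac1X\sum_{\gcd(p,q)=1}F_c\Big(\frac{cp+dq}{\sqrt X},\frac q{\sqrt X}\Big),
\end{equation}
where
\[
F_c(\xi,\eta):=\int w(u,\xi,\eta)\,e\Big(-\frac{l\eta}{c\xi}-\frac{l'\xi}{c\eta}-\frac{cu}{\xi\eta}\Big)du.
\]
The function $F_c$ is smooth and vanishes outside a compact subset of $(\R^+)^2$ that does not depend on $c$.

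The linear map $(p,q)\mapsto(cp+dq,q)$ has determinant $c$. By Lemma \ref{lem:prim}, the inner average in \eqref{eq:Ac} therefore tends to $\frac{6}{\pi^2|c|}\iint F_c$, which is independent of $\gamma$. To compute this integral, fix $u$ and put
\[
x=\frac{4\pi\sqrt{lu}}{\xi},\qquad y=\frac{4\pi\sqrt{l'u}}{\eta},\qquad z=\frac{4\pi\sqrt{ll'}}{c}.
\]
The measure $\frac{d\xi}{\xi}\frac{d\eta}{\eta}$ becomes $\frac{dx}{x}\frac{dy}{y}$, the exponential in $F_c$ becomes $e^{-i\Phi(x,y,z)}$, and the $u$-integral reduces to $\int g=1$. With \eqref{eq:kl} we get
\begin{equation}\label{eq:limc}
\lim_{X\to\infty}A_{c,X}=\frac6{\pi^2}\,\frac{S(l,l',|c|)}{|c|}\iint V(x)W(y)e^{-i\Phi(x,y,z)}\frac{dx}{x}\frac{dy}{y}.
\end{equation}

\subsection{Case 2: $c=0$}

Here we may take $\gamma=\pm I$, and $T(-\gamma_2,\gamma_2)=0$. Hence
\[
A_{0,X}=\frac1X\sum_{\substack{0\le p<q\\ \gcd(p,q)=1}}e\Big(\frac{(l-l')p}{q}\Big)\int w\Big(u,\frac q{\sqrt X},\frac q{\sqrt X}\Big)du.
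\]
Lemma \ref{lem:prim} applies again. Since $\int_0^\eta e((l-l')\xi/\eta)\,d\xi=\delta_{l,l'}\,\eta$, it gives
\begin{equation}\label{eq:lim0}
\lim_{X\to\infty}A_{0,X}=\frac{6\delta_{l,l'}}{\pi^2}\iint\eta\,w(u,\eta,\eta)\,d\eta\,du
=\frac{6\delta_{l,l'}}{\pi^2}\int_0^\infty V(x)W(x)\frac{dx}{x}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
Let $c\neq0$ and $X\ge1$. Three integrations by parts in $u$ give $F_c\ll|c|^{-3}$. The map $(p,q)\mapsto(cp+dq,q)$ is an injection of $\Z^2$ into itself, so the inner sum in \eqref{eq:Ac} has $O(X)$ nonzero terms, uniformly in $c$ and $d$. As $R_c$ has at most $|c|$ elements, $A_{c,X}\ll c^{-2}$ uniformly in $X$.

We may therefore take the limit in \eqref{eq:split} term by term. Insert \eqref{eq:limc} and \eqref{eq:lim0}. Since $\Phi$ is odd in $z$, the integrals in \eqref{eq:limc} for $c$ and $-c$ add up to $2\pi\,V*W(|z|)$. This gives the proposition.
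\end{proof}

\section{Analysis of $V*W$}\label{sec:conv}

\subsection{A cosine transform}

For real $\alpha,\beta\ne0$ and $\nu\in i\R$, consider the improper integral
\[
I_\nu(\alpha,\beta):=\int_0^\infty\cos\Big(\frac12\Big(\alpha r+\frac\beta r\Big)\Big)r^\nu\frac{dr}{r}.
\]

\begin{lemma}\label{lem:osc}
This integral converges, and its part over any subinterval of $\R^+$ is
\[
\ll(1+|\nu|)\big(1+\big|\log|\alpha\beta|\big|\big).
\]
Moreover, $I_0(\alpha,\beta)$ depends only on the product $\alpha\beta$.
\end{lemma}

\begin{proof}
After rescaling $r$ we may assume $|\alpha|=|\beta|=\lambda$. By the substitution $r\mapsto1/r$ it is enough to treat $r\ge1$. Let $\psi(r)=\frac12(\alpha r+\beta/r)$, so that the integrand is $\frac{r^\nu}{r\psi'}\,d\sin\psi$. For $r\ge2$ we have $|r\psi'|\asymp\lambda r$ and $(r\psi')'\ll\lambda$. One integration by parts thus bounds the integral over $[r_1,r_2]$ by $O((1+|\nu|)/(\lambda r_1))$ when $r_1\ge2$. This proves convergence. For the stated bound, use this estimate on $r\ge2+1/\lambda$ and the trivial bound $\log(2+1/\lambda)$ on the rest. The last assertion follows by rescaling $r$, since the cosine is even.
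\end{proof}

Call a continuous function $H$ on $\R^+$ \emph{tame} if $H(x)\ll_j\min(x^j,x^{-1/2})$ for all $j\ge0$. By \eqref{eq:crude}, $h(H,\nu)$ is then entire. Put
\[
\widetilde H(r):=\frac1\pi\int_0^\infty H(x)\cos\Big(\frac x2\Big(r+\frac1r\Big)\Big)\frac{dx}{x}.
\]
Integrate this against $r^\nu\,dr/r$ over a compact interval, and let the interval exhaust $\R^+$. By \eqref{eq:MS}, Lemma \ref{lem:osc} and dominated convergence,
\begin{equation}\label{eq:mellin}
h(H,\nu)=\int_0^\infty\widetilde H(r)r^\nu\frac{dr}{r}\qquad(\nu\in i\R).
\end{equation}

\begin{lemma}\label{lem:decay}
The function $V*W$ is tame. If $U\in C_c^\infty(\R^+)$, then $\widetilde U(r)\ll_j(r+1/r)^{-j}$ for all $j$, and $h(U,\cdot)$ is admissible.
\end{lemma}

\begin{proof}
In the variables $\rho=xy$ and $v=\log(x/y)$ we have $\Phi=\rho/(2z)+z\cosh v$. So $V*W(z)$ is the sum of the integrals of $e^{\pm i\rho/(2z)}e^{\pm iz\cosh v}$ against a fixed smooth function of compact support. Repeated integration by parts in $\rho$ gives $O_j(z^j)$. For $z\ge1$, bound the range $|v|\le z^{-1/2}$ trivially and integrate by parts once in $v$ elsewhere. This gives $O(z^{-1/2})$.

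Next, $\widetilde U(e^v)$ is a Schwartz function evaluated at $\cosh v$. Hence it and all its derivatives in $v$ are $O(e^{-j|v|})$ for every $j$. So for $H=U$ the identity \eqref{eq:mellin} extends to all $\nu\in\C$, and integration by parts in $v$ gives rapid decay in vertical strips. Decay along the odd integers follows from $|J_{k-1}(x)|\le(x/2)^{k-1}/(k-1)!$.
\end{proof}

\subsection{Computation of the Bessel transform}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We claim that for $s>0$,
\begin{equation}\label{eq:key}
\widetilde{V*W}(s)=\int_0^\infty\widetilde V(r)\widetilde W(s/r)\frac{dr}{r}.
\end{equation}
Insert the definitions and use $2\cos\theta\cos\theta'=\sum_\pm\cos(\theta\pm\theta')$. Integrate first over $z$ on the left, and first over $r$ on the right. Each side takes the form
\[
\frac1{2\pi^2}\sum_\pm\iint V(x)W(y)\,I_0(\alpha_\pm,\beta_\pm)\,\frac{dx}{x}\frac{dy}{y},
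\]
where
\begin{align*}
\alpha_\pm&=\frac xy+\frac yx\pm\Big(s+\frac1s\Big),&\beta_\pm&=xy&&\text{on the left},\\
\alpha_\pm&=x\pm y/s,&\beta_\pm&=x\pm ys&&\text{on the right}.
\end{align*}
In both cases $\alpha_\pm\beta_\pm=(x\pm y/s)(x\pm ys)$. In particular $\log|\alpha_\pm\beta_\pm|$ is locally integrable in $(x,y)$, so Lemma \ref{lem:osc} justifies the change in the order of integration, as it did for \eqref{eq:mellin}. The last assertion of that lemma now proves \eqref{eq:key}.

By Lemma \ref{lem:decay}, $\widetilde V$ and $\widetilde W$ are integrable for $dr/r$. Taking Mellin transforms in \eqref{eq:key} and using \eqref{eq:mellin} gives $h(V*W,\nu)=h(V,\nu)h(W,\nu)$ for $\nu\in i\R$. Both sides are entire, so the identity holds for all $\nu$, including $\nu=k-1$.
\end{proof}

\subsection{Inversion and the spectral side}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the support of $\omega$ we have
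\begin{equation}\label{eq:temp}
B_\nu(x)\ll(1+|\nu|)(1+|\log x|),
\end{equation}
by \eqref{eq:MS}, Lemma \ref{lem:osc} and $|J_{k-1}(x)|\le1$. Let $H$ be tame and $U\in C_c^\infty(\R^+)$. Multiply \eqref{eq:ST} by $H(x)/x$ and integrate. Fubini's theorem applies by \eqref{eq:temp} and Lemma \ref{lem:decay}, and gives
\begin{equation}\label{eq:pars}
\int_0^\infty H(x)U(x)\frac{dx}{x}=\int h(H,\nu)h(U,\nu)\,d\omega(\nu).
\end{equation}

Let $M=h(V,\cdot)h(W,\cdot)$. It is admissible by Lemma \ref{lem:decay}, and equals $h(V*W,\cdot)$ by Theorem \ref{thm:conv}. Taking $H=V$ and $U=W$ in \eqref{eq:pars} gives
\[
\int_0^\infty V(x)W(x)\frac{dx}{x}=\int M\,d\omega.
\]
Taking $H=V*W$ and using Fubini's theorem once more gives
\[
\int_0^\infty(V*W)(x)\,U(x)\frac{dx}{x}=\int_0^\infty M^\vee(x)\,U(x)\frac{dx}{x}
\]
for every $U$. Since $M^\vee$ is continuous by \eqref{eq:temp}, it follows that $V*W=M^\vee$.

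The expression in parentheses in Proposition \ref{prop:geom} is therefore the right side of \eqref{eq:K2} for $(m,n)=(l,l')$. Hence
\[
\lim_{X\to\infty}L(X)=\frac{12}{\pi}\,\mathcal K_{l,l'}\big[h(V,\cdot)h(W,\cdot)\big]=\frac{12}{\pi}K_{l,l'}(V*W).\qedhere
\]
\end{proof}

\end{document}
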